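\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\tX}{\tilde X}
\newcommand{\hot}{\hat\otimes}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{An $L^p$ index theory for coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a coherent sheaf on a compact complex space $X$, and
$\tX\to X$ a Galois covering with group $\Gamma$. Eyssidieux defined its
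$L^p$ cohomology for $1\le p\le\infty$. For $p=2$ he proved a finiteness
theorem and Atiyah's index formula. We treat all exponents.

One finite complex of finitely generated projective $\ell^1\Gamma$-modules
computes the $L^p$ cohomology for every $p$. If $\chi(X,\F)\ne0$, this
cohomology is nonzero for every $p$. If $\Gamma$ is amenable, it has an
additive nonnegative dimension satisfying Atiyah's formula (for $p<2$, after
passing to approximate cocycles).

Conversely, on every connected covering of a projective manifold whose group
is exact and not amenable, the formula fails for all $p\ne2$, whatever the
notion of dimension. On a curve we bound the defect from below in terms of
the bottom of the spectrum of $\tX$.
\end{abstract}

\section{Introduction}

Atiyah's index theorem for coverings \cite{At} turns vanishing theorems into
existence theorems for square integrable holomorphic sections. Let $X$ be a
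compact complex space, $\F$ a coherent sheaf on $X$, and $\tX\to X$ a Galois
covering with group $\Gamma$. Eyssidieux \cite{E1} attaches to these data
groups $H^q_{(p)}(\tX,\F)$, $1\le p\le\infty$, which extend the space of
$L^p$ sections to a $\delta$-functor. His main theorem concerns $p=2$ and has
two parts. First, the groups lie in Farber's abelian category of Hilbert
$\Gamma$-modules of finite type \cite{Fa}, and so have finite von Neumann
dimensions $h^q_{(2)}(\F)$. Second,
\begin{equation}\label{atiyah}
\sum_q(-1)^q h^q_{(2)}(\F)=\chi(X,\F).
\end{equation}
Campana and Demailly \cite{CD} obtained this independently, and \cite{E2}
extends it to constructible complexes and $\mathcal D$-modules. The
finiteness and index theorems of these papers are confined to $p=2$. The last
paragraph of \cite{E1} raises the case $p\neq2$ and sets it aside, because the
abelian category containing $L^p$ cohomology was not understood.

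We extend the theorem to the whole range of $p$, and show where the index
formula stops being true.
\begin{enumerate}
\item \emph{Finiteness, for all $\Gamma$ and $p$} (Theorem \ref{finite}).
There is a bounded complex $P$ of finitely generated projective
$\ell^1\Gamma$-modules, independent of $p$, with
$H^q_{(p)}(\tX,\F)=H^q(P\otimes\ell^p\Gamma)$. Its class in
$K_0(\ell^1\Gamma)$ has trace $\chi(X,\F)$.
\item \emph{Non-vanishing, for all $\Gamma$ and $p$} (Theorem \ref{nonvan}).
If $h^q_{(2)}(\F)>0$, then $L^p$ cohomology is nonzero in some degree $\ge q$
when $p\le2$, and in some degree $\le q$ when $p\ge2$. In particular it is
nonzero whenever $\chi(X,\F)\ne0$.
\item \emph{The index formula, for amenable $\Gamma$} (Theorem \ref{index}).
For $2\le p\le\infty$, the groups $H^q_{(p)}$ lie in an abelian category of
$\Gamma$-modules with an additive nonnegative dimension, and
$\sum(-1)^q\dim H^q_{(p)}=\chi(X,\F)$. For $1\le p<2$ the same holds for the
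cohomology of approximate cocycles.
\item \emph{The converse} (Theorem \ref{converse}). Let $X$ be a projective
manifold, $\tX$ connected, and $\Gamma$ exact but not amenable. For every
$p\ne2$ there is a sheaf $\F$ whose $L^p$ cohomology is Hausdorff and
concentrated in one degree $q$, while $(-1)^q\chi(X,\F)<0$.
\end{enumerate}
All linear groups and all hyperbolic groups are exact \cite{GHW,BO}. Thus, for
a given covering of a projective manifold with exact group, Atiyah's formula
holds in $L^p$ precisely when $p=2$ or $\Gamma$ is amenable. Statements 1--3
are proved for the proper, projectively twisted actions allowed in \cite{E1},
with $\chi(X,\F)$ replaced by the $L^2$ Euler characteristic.

Dimensions of $\ell^p$ representations have been defined by Gournay for
amenable groups \cite{Go1,Go2} and by Hayes for sofic groups \cite{Ha}. An
index formula needs additivity on exact sequences, which these constructions
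do not provide. Monod and Petersen \cite{MP} showed that for $p>2$ the usual
positivity and continuity properties are incompatible, even for $\mathbb Z$.
Our dimension lives on a smaller category, and we claim only nonnegativity and
additivity. Gaboriau observed, by an Euler characteristic argument, that
certain non-amenable groups admit no additive $\ell^p$ dimension (see
\cite{Go1,MP}). In statement 4 both the covering and the complex structure are
prescribed.

The article is organized as follows. Section 2 fixes notation. Section 3
proves the finiteness theorem for arbitrary Banach coefficients. The treatment
of nuclear maps is that of Kiehl--Verdier, Houzel and Schneiders
\cite{KV,Ho,Sch}. We add the change of coefficients and the truncation to a
finite projective complex. Section 4 proves non-vanishing by reading $\ell^p$
homotopies as affiliated operators, in the spirit of Kaplansky's proof of
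direct finiteness. Section 5 treats amenable groups. It combines F\o lner
approximation, as in \cite{DM}, with a lemma of Milman \cite{Mi}.

Section 6 proves the converse through a vanishing theorem on curves. If $X$
has genus $g$ and $\beta(1-\beta)$ is the bottom of the spectrum of $\tX$, we
find, for $p<2$, bundles without $L^p$ sections up to the slope
$$(g-1)\bigl(1+2\beta(2/p-1)\bigr).$$
The ingredients are Jensen's formula, Avez's comparison of entropy with
spectral radius \cite{Av}, localization by property A as in \cite{SW}, and the
strongly convergent representations of Louder and Magee \cite{LM}.

Two points remain unsettled. We do not know whether exactness can be dropped
in statement 4. In statement 3, approximate cocycles are unavoidable for
$p<2$ if the dimension is to be defined on our whole category (Remark
\ref{needhat}), but we do not know whether sheaves alone require them.

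\section{Conventions, notation}

\subsection{Periodic sheaves}

Let $\Gamma$ be a countable group and $\omega$ a normalized $2$-cocycle on
$\Gamma$ with values in $S^1$. Let $\Gamma$ act properly and cocompactly on a
complex space $\tX$, with quotient map $\pi:\tX\to X$. A \emph{periodic sheaf}
is a coherent sheaf $\F$ on $\tX$ with lifts $\gamma_*:\F(W)\to\F(\gamma W)$
of the action such that
$\gamma_*\gamma'_*=\bar\omega(\gamma,\gamma')(\gamma\gamma')_*$. These are the
$(\bar\Gamma,\chi)$-periodic sheaves of \cite{E1}, once a set-theoretic
section of $\bar\Gamma\to\Gamma$ is chosen.

In the \emph{case of a covering}, the action is free, $\omega=1$, and $\F$ is
the pull-back of a sheaf on $X$, which we denote by the same letter.

\subsection{Algebras and modules}

Let $A=\ell^1(\Gamma,\omega)$ be the Banach $*$-algebra spanned by unitaries
$u_\gamma$ with $u_\gamma u_{\gamma'}=\omega(\gamma,\gamma')u_{\gamma\gamma'}$.
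The space $\ell^p$ of sums $\sum x_\gamma u_\gamma$ with $p$-summable
coefficients is an $A$-bimodule. We write $p'$ for the conjugate exponent, and
pair $\ell^p$ with $\ell^{p'}$ by $\langle x,y\rangle=\sum x_\gamma\bar y_\gamma$.

A \emph{Banach module} is a unital left Banach $A$-module $V$. Matrices over
$A$ act on columns $V^m$. The norm of a matrix is the sum of the norms of its
entries. We write $\ker_2a$ and $\im_2a$ for the kernel and image of $a$ on
$\ell^2$.

Let $(\N,\tau)$ be the finite von Neumann algebra generated by $A$ acting on
the left on $\ell^2$, and $\U$ its algebra of affiliated operators. We use the
following standard facts (see \cite[Ch.~8]{Lu} and \cite{Re}).
\begin{itemize}
\item There are inclusions of $A$-bimodules
$\ell^r\subset\ell^2\subset L^1(\N)\subset\U$ for $r\le2$. A product of two
elements of $\ell^2$ lies in $L^1(\N)$ and is given by twisted convolution.
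Elements of $L^1(\N)$ are determined by their Fourier coefficients.
\item The ring $\U$ is von Neumann regular, and its finitely generated
projective modules have an additive dimension $\dim_\U$. The kernel and image
over $\U$ of a matrix $a$ are generated by the orthogonal projections onto
$\ker_2a$ and $\overline{\im_2a}$. Their dimensions are the traces of these
projections.
\end{itemize}

\subsection{Fr\'echet spaces}

We write $\hot$ for the completed projective tensor product. Exact sequences
of Fr\'echet spaces have continuous maps and are exact algebraically. The
following facts are classical \cite{Gr,KV}.
\begin{itemize}
\item If $E$ is nuclear, $E\hot-$ is exact. For any Banach space $V$, the
functor $-\hot V$ commutes with countable products and is exact on nuclear
Fr\'echet spaces. The functor $-\hot\ell^1(I)$ is exact on all Fr\'echet
spaces.
\item If $E$ is nuclear, $E\hot\ell^p$ is the space of families
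$(e_\gamma)$ that are $p$-summable for every continuous seminorm.
\item Null sequences lift along continuous linear surjections.
\item For $\F$ coherent, $\F(W)$ is a nuclear Fr\'echet space, and restriction
to $W'\Subset W$ is a nuclear map.
\end{itemize}

\section{Finiteness theorem in $L^p$ cohomology}

\subsection{Cohomology with Banach coefficients}

\begin{defi}
For a periodic sheaf $\F$ and a Banach module $V$, let $\F_V$ be the sheaf on
$X$ given by
$$\F_V(U)=\bigl(\F(\pi^{-1}U)\hot V\bigr)^\Gamma,$$
where $\gamma$ acts by $\gamma_*\otimes u_\gamma$.
\end{defi}

Call $U\subset X$ \emph{small} if $\pi^{-1}U=\Gamma\times_\Sigma W$, with
$\Sigma$ a finite subgroup and $W$ a $\Sigma$-invariant Stein open set. Small
sets form a basis that is stable under finite intersections. Since $\hot$
commutes with products,
\begin{equation}\label{local}
\F_V(U)=(\F(W)\hot V)^\Sigma .
\end{equation}
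This is a direct summand of $\F(W)\hot V$. Hence it is an exact functor of $V$
and of $\F$.

For $V=\ell^p$, the map $s\mapsto\sum(\gamma_*s)|_W\otimes u_\gamma$
identifies \eqref{local} with the sections of $\F$ over $\pi^{-1}U$ whose
translates are $p$-summable in $\F(W)$. By exactness of $-\hot\ell^p$, these
are locally the images of $L^p$ sections under a presentation of $\F$ by a
free sheaf. So $\F_{\ell^p}$ is the sheaf $l^p\pi_*\F$ of \cite{E1}, and
$$H^q_{(p)}(\tX,\F)=H^q(X,\F_{\ell^p}).$$
The deck transformations act by right multiplication on $\ell^p$.

\begin{lem}\label{leray}
For a finite cover $\mathfrak U$ of $X$ by small sets, the alternating \v Cech
complex $C(\mathfrak U,V)$ of $\F_V$ computes $H^\bullet(X,\F_V)$.
\end{lem}

\begin{proof}
Let $U$ be small, with a countable cover by small sets $U_i$. The Stein sets
$W\cap\pi^{-1}U_i$ cover $W$. By Cartan's Theorem B, the augmented \v Cech
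complex of $\F$ for this cover is exact. It stays exact after applying
$-\hot V$ and taking $\Sigma$-invariants. By Cartan's lemma on \v Cech
cohomology, $\F_V$ is acyclic on small sets. Leray's theorem concludes.
\end{proof}

\subsection{Nuclear maps of modules}

A map $u:M\to M'$ of Fr\'echet right $A$-modules is \emph{$A$-nuclear} if
$u(x)=\sum\lambda_iy_i\phi_i(x)$, where $\sum|\lambda_i|<\infty$, $y_i\to0$ in
$M'$, and the $\phi_i:M\to A$ are $A$-linear and equicontinuous. This property
is preserved by composition with continuous module maps on either side.

\begin{lem}\label{schwartz}
Let $u:M\to M'$ be $A$-nuclear and $g:M''\to M'$ a continuous surjection of
modules. Then $u=gv$ with $v$ $A$-nuclear. If $M''=M$, the cokernel of $g-u$
is finitely generated.
\end{lem}

\begin{proof}
Lift $(y_i)$ to a null sequence $(x_i)$ and put $v=\sum\lambda_ix_i\phi_i$.
Suppose $M''=M$. The number $K=\sup_{i,j}\|\phi_i(x_j)\|$ is finite. Choose
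$n$ with $K\sum_{i>n}|\lambda_i|<1$, and let $v'$ be the part of the sum $v$
with $i>n$. The Neumann series of $v'$ converges pointwise and inverts $1-v'$.
Hence $M=(1-v)M+\sum_{i\le n}x_iA$. Now apply $g$.
\end{proof}

\begin{lem}\label{top}
Let $D_0\to D_1\to\cdots$ be bounded complexes of Fr\'echet right $A$-modules,
all zero above a fixed degree. Suppose that the arrows $r$ are
quasi-isomorphisms, $A$-nuclear in each degree. If $H^j(D_0)=0$ for $j>q$,
then $H^q(D_0)$ is finitely generated.
\end{lem}

\begin{proof}
We claim that for all $j\ge q$ and all $k$ there is a continuous $A$-linear
quasi-isomorphism $D_k\to D_l$, for some $l$, which vanishes in degrees $>j$.
For large $j$, take the identity.

Assume the claim for some $j>q$, and let $f:D_{k+1}\to D_l$ be such a map. It
sends $D^j_{k+1}$ into the cycles $Z^j(D_l)$. Hence
$fr:D_k^j\to Z^j(D_l)$ is $A$-nuclear. Since $d:D_l^{j-1}\to Z^j(D_l)$ is
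onto, $fr=dh$ in degree $j$ by Lemma \ref{schwartz}. Extend $h$ by zero to the
other degrees. Then $fr-dh-hd$ vanishes in degrees $\ge j$. This proves the
claim by descending induction.

Take $f:D_1\to D_l$ vanishing in degrees $>q$. Then
$u=fr:Z^q(D_0)\to Z^q(D_l)$ is $A$-nuclear, and
$u+d:Z^q(D_0)\oplus D_l^{q-1}\to Z^q(D_l)$ is onto. By Lemma \ref{schwartz},
the cokernel $H^q(D_l)$ of $d$ is finitely generated.
\end{proof}

\subsection{The universal complex}

\begin{theo}\label{finite}
Let $\F$ be a periodic sheaf. Then $R\Gamma(X,\F_A)$ is represented by a
bounded complex $P$ of finitely generated projective right $A$-modules, in
degrees $\ge0$. For every Banach module $V$ there are isomorphisms, natural
in $V$,
$$H^q(P\otimes_AV)\cong H^q(X,\F_V).$$
In particular $H^q_{(p)}(\tX,\F)\cong H^q(P\otimes_A\ell^p)$ for all
$1\le p\le\infty$.
\end{theo}

\begin{proof}
\emph{Step 1: a free complex.} Choose finite small covers
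$\mathfrak U_k=(U_{i,k})_i$, $k\ge0$, with $U_{i,k+1}\Subset U_{i,k}$. Put
$C_k=C(\mathfrak U_k,A)$. The restrictions $C_k\to C_{k+1}$ are
quasi-isomorphisms by Lemma \ref{leray}, and are $A$-nuclear by \eqref{local}.

Suppose we have a bounded complex $L$ of finitely generated free modules, in
degrees $>q$, and a map $L\to C_0$ whose cone has no cohomology in degrees
$>q$. For large $q$ we may take $L=0$. The cones of the maps $L\to C_k$
satisfy the hypotheses of Lemma \ref{top}. So finitely many cycles in
$C_0^q\oplus L^{q+1}$ generate the cohomology of the cone in degree $q$. Let
$L^q$ be free on these cycles, and use their two components to extend the map
and the differential. This kills the cohomology in degree $q$. Continuing, we
obtain a quasi-isomorphism $L\to C_0$, with $L$ bounded above and each $L^j$
finitely generated free.

\emph{Step 2: change of coefficients.} Each $v\in V$ gives a module map
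$A\to V$, hence a map $C_0\to C(\mathfrak U_0,V)$. These define a natural map
$L\otimes_AV\to C(\mathfrak U_0,V)$. Its cone $D(V)$ is an exact functor of
$V$, and vanishes above a fixed degree.

If $V=A\hot\ell^1(I)$, then $D(V)=D(A)\hot\ell^1(I)$ is acyclic. Any $V$ fits
in an exact sequence $0\to V'\to A\hot\ell^1(I)\to V\to0$, so that
$H^j(D(V))\cong H^{j+1}(D(V'))$. Descending induction on $j$, for all $V$ at
once, shows that $D(V)$ is acyclic.

\emph{Step 3: truncation.} Let $a:L^{-2}\to L^{-1}$ and $b:L^{-1}\to L^0$ be
the differentials, viewed as matrices, with $L^{-1}=A^m$. Let $V$ be the
module of rows of length $m$, divided by the closed submodule generated by the
rows of $b$. The rows of the identity matrix define $x\in V^m$ with $bx=0$.
Since $H^{-1}(L\otimes_AV)=0$ by Step 2, we have $x\in\im a$. Therefore there
are matrices $h,k$ over $A$ such that
$$w=1-ah-kb \qquad\text{satisfies}\qquad \|w\|<1 .$$
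Now $wa=a(1-ha)$ and $ba=0$, so $b(1-w)^{-1}a=0$. It follows that
$$b=b(1-w)^{-1}(ah+kb)=b(1-w)^{-1}kb .$$
Thus $\im b$ is the image of an idempotent, and $L^0/\im b$ is projective. Let
$P$ be the complex $L^0/\im b\to L^1\to\cdots$. The map $L\to C_0$ factors
through $P$. Since $L\otimes_AV$ has no cohomology in negative degrees,
$L\otimes_AV\to P\otimes_AV$ is a quasi-isomorphism for every $V$.
\end{proof}

Since $P$ represents $R\Gamma(X,\F_A)$, it is unique and functorial in $\F$ up
to homotopy, and short exact sequences of sheaves give distinguished
triangles. We give $H^q(X,\F_V)$ the quotient topology of $H^q(P\otimes V)$.
By the open mapping theorem, this is also the topology defined by the \v Cech
complex.

For $V=\ell^2$, the complex $P\otimes\ell^2$ consists of Hilbert modules of
finite type. We recover the finiteness theorem of \cite{E1}, with
\begin{equation}\label{betti}
h^q_{(2)}(\F)=\dim_\U H^q(P\otimes_A\U).
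\end{equation}
Hence the class $[P]=\sum(-1)^q[P^q]\in K_0(A)$ has trace
$\chi_{(2)}(\F):=\sum(-1)^qh^q_{(2)}(\F)$. In the case of a covering this
equals $\chi(X,\F)$, by the formula \eqref{atiyah} of \cite{E1,CD}.

\subsection{Approximate cocycles}

For a Banach module $V$, put $\hat V=\ell^\infty(\mathbb N;V)/c_0(\mathbb N;V)$.
A matrix is injective on $\hat V$ if and only if it is bounded below on $V$.
Define
$$\hat H^q_{(p)}(\tX,\F)=H^q(X,\F_{\hat\ell^p})=H^q(P\otimes\hat\ell^p).$$
Its classes are represented by bounded sequences of $L^p$ cochains whose
coboundaries tend to $0$.

\begin{lem}\label{hat}
$\hat H^q_{(p)}=0$ if and only if $H^q_{(p)}=0$ and $H^{q+1}_{(p)}$ is
Hausdorff.
\end{lem}

\begin{proof}
Hausdorffness of $H^{q+1}_{(p)}$ means that $d^q$ has closed range on
$P\otimes\ell^p$. So the ``if'' part follows from the open mapping theorem.

Suppose $\hat H^q_{(p)}=0$. Then every bounded sequence with $d^qx_n\to0$
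approaches $\ker d^q$, so $d^q$ has closed range. Also, there is $K$ such that
every cocycle of norm $1$ is within $1/2$ of the coboundary of a cochain of
norm $\le K$. Iterating this approximation shows that every cocycle is a
coboundary.
\end{proof}

\section{Non-vanishing theorem}

\subsection{Homotopies with entries in $\ell^r$}

\begin{lem}\label{homotopy}
Let $Q$ be a bounded complex of finitely generated projective right
$A$-modules, and $1\le r\le2$. Suppose $H^j(Q\otimes\ell^r)=0$ for $j\ge q$.
Then there are matrices $h^j$, $j\geq q$, with entries in $\ell^r$, such that
$dh^j+h^{j+1}d=1$ on $Q^j$. Consequently $H^j(Q\otimes\U)=0$ for $j\ge q$.
\end{lem}

\begin{proof}
The inclusion $\iota:Q\to Q\otimes\ell^r$ is a map of complexes of right
$A$-modules. We construct $h^j:Q^j\to Q^{j-1}\otimes\ell^r$ by descending
induction. The map $\iota-h^{j+1}d$ sends $Q^j$ into the cycles. These are
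boundaries, so the map lifts through $d$ by projectivity. Since
$\ell^r\subset\U$, the same identities hold over $\U$.
\end{proof}

\subsection{Comparison with $L^2$ Betti numbers}

\begin{theo}\label{nonvan}
Let $\F$ be a periodic sheaf, with $\Gamma$ arbitrary.
\begin{enumerate}
\item If $1\le p\le2$ and $H^j_{(p)}(\tX,\F)=0$ for all $j\ge q$, then
$h^j_{(2)}(\F)=0$ for all $j\ge q$.
\item If $2\le p\le\infty$ and $H^j_{(p)}(\tX,\F)=0$ for all $j\le q$, then
$h^j_{(2)}(\F)=0$ for all $j\le q$.
\end{enumerate}
In particular, if $\chi_{(2)}(\F)\ne0$, then $H^\bullet_{(p)}(\tX,\F)\ne0$ for
every $p\in[1,\infty]$.
\end{theo}

\begin{proof}
The first statement is Lemma \ref{homotopy} together with \eqref{betti}.

For the second, put $r=p'$. The complex $P\otimes\ell^p$ is dual to
$P^*\otimes\ell^r$, where $P^*$ is given by the adjoint matrices. The
differentials $d^j$ with $j<q$ have closed range on $\ell^p$, since their
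images are kernels. By the closed range theorem, $P^*\otimes\ell^r$ is exact
at $(P^j)^*$ for $j<q$. Apply Lemma \ref{homotopy} and take adjoints. We get
matrices $h^j$, $j\le q$, with entries in $\ell^r$, such that
$d^{j-1}h^j+h^{j+1}d^j=1$ for $j<q$. Hence $h^j_{(2)}(\F)=0$ for $j<q$.
Moreover $d^{q-1}h^qd^{q-1}=d^{q-1}$.

Let $\xi\in P^q\otimes\ell^2$ be a cocycle. Since $\ell^2\subset\ell^p$, we
have $\xi=d^{q-1}\eta$ with $\eta\in P^{q-1}\otimes\ell^p$. Convolution of
$\ell^r$ with $\ell^p$ converges absolutely, also when factors from $A$ are
inserted. So, coefficient by coefficient,
$$d^{q-1}(h^q\xi)=(d^{q-1}h^qd^{q-1})\eta=\xi .$$
Both $h^q$ and $\xi$ have entries in $\ell^2$. The outer terms therefore lie
in $L^1(\N)$, and they are equal in $\U$. So $\xi$ is a coboundary over $\U$.
Such $\xi$ generate the cocycles over $\U$, whence $h^q_{(2)}(\F)=0$.
\end{proof}

For example, in the case of a covering, suppose that $\chi(X,\F)\ne0$ and that
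the higher $L^p$ cohomology vanishes. Then $\F$ has a nonzero $L^p$ section.
This is the usual application of Atiyah's theorem, now valid for every $p$.

\section{Atiyah's index theorem in $L^p$ for amenable groups}

\subsection{The abelian category containing $L^p$ cohomology}

Let $a,b$ be matrices over $A$ such that the product $ba$ is defined. It need
not vanish. Consider the functor on left $A$-modules
$$\Phi_{a,b}(V)=\ker(b|V)\big/\bigl(\ker(b|V)\cap\im(a|V)\bigr).$$
These functors and their natural transformations form the free abelian
category $\mathrm{Ab}(A)$ of Freyd and Adelman. Evaluation at any module is an
exact functor on it \cite{Ad}, \cite[Ch.~10]{Pr}.

\begin{defi}
Let $\mathcal E(V)$ be the quotient of $\mathrm{Ab}(A)$ by the Serre
subcategory of those $\Phi$ with $\Phi(V)=0$. A \emph{dimension} on
$\mathcal E(V)$ is a function with values in $[0,\infty)$, additive on short
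exact sequences, and equal to $1$ on $V$.
\end{defi}

Evaluation at $V$ is exact and faithful on $\mathcal E(V)$. So
$\mathcal E(\ell^p)$ is the abelian category of $\Gamma$-modules generated by
the spaces $(\ell^p)^m$ and the matrices over $A$. Write $P^q=eA^m$ with $e$
idempotent, and take $a=d^{q-1}$ and $b=\binom{d^q}{1-e}$. Then
$\Phi_{a,b}(V)=H^q(X,\F_V)$. Thus $H^q_{(p)}(\tX,\F)$ is an object of
$\mathcal E(\ell^p)$. The alternating sum of these objects in
$K_0(\mathcal E(\ell^p))$ is the image of $[P]$.

The function $\delta(\Phi)=\dim_\U\Phi(\U)$ is additive on $\mathrm{Ab}(A)$,
and
\begin{equation}\label{zero}
\delta(\Phi_{a,b})=0\iff\ker_2b\subset\overline{\im_2a}.
\end{equation}
It defines a dimension on $\mathcal E(V)$ as soon as $\Phi(V)=0$ implies
$\delta(\Phi)=0$. For $V=\ell^2$ this holds for every $\Gamma$.

\subsection{Approximate solutions in $\ell^r$}

\begin{lem}[Milman]\label{flat}
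Every $k$-dimensional subspace of $c_0$ contains a vector $y$ with
$\|y\|_\infty=1$ having at least $k$ coordinates of modulus $1$.
\end{lem}

\begin{proof}
Let $y$ be an extreme point of the unit ball of the subspace. If fewer than
$k$ of its coordinates have modulus $1$, some $z\ne0$ in the subspace vanishes
at these coordinates. The moduli of the other coordinates of $y$ are bounded
away from $1$. So $y\pm\epsilon z$ lie in the ball for small $\epsilon$, a
contradiction.
\end{proof}

\begin{prop}\label{folner}
Let $\Gamma$ be amenable and $1\le r\le2$. Suppose
$\ker_2b\not\subset\overline{\im_2a}$. Then there is a bounded sequence
$(x_n)$ in $(\ell^r)^m$ with $bx_n\to0$ and
$\inf_n\dist\bigl(x_n,\im(a|\ell^r)\bigr)>0$.
\end{prop}

\begin{proof}
Let $K$ and $E$ be the orthogonal projections onto $\ker_2b$ and
$(\im_2a)^\perp$. By hypothesis $KEK\ne0$. So for some $0<c\le1/3$, its
spectral projection $Q$ for $[9c^2,1]$ is nonzero. We have $Q\in M_m(\N)$,
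$bQ=0$, and $\|Ex\|_2\ge3c\|x\|_2$ on the range of $Q$. Let $t>0$ be the trace
of $Q$, and put $\alpha=1/r-1/2$.

Fix $0<\epsilon\le c$, and a finitely supported matrix $b'$ with
$\|b-b'\|\le\epsilon$. For a finite set $S\subset\Gamma$, let $B$ be the
compression of $Q$ to the vectors supported in $S$. If
$Q=\sum Q_\gamma u_\gamma$, then
$$\Tr B=t|S|,\qquad
\Tr(B-B^2)=\sum_\gamma\|Q_\gamma\|_{HS}^2\,|\gamma S\setminus S| .$$
The second quantity is $o(|S|)$ along a left F\o lner sequence. We may
therefore choose $S$ with two properties: $|\mathrm{supp}(b')S|\le2|S|$, and
the spectral subspace $L$ of $B$ for $[1-\epsilon^2,1]$ has dimension
$k\ge t|S|/2$.

For $x\in L$ we have $\|(1-Q)x\|_2\le\epsilon\|x\|_2$. Hence
$\|Ex\|_2\ge c\|x\|_2$ and $\|bx\|_2\le\epsilon\|b\|\,\|x\|_2$. Apply
H\"older's inequality on the supports of $x$ and of $b'x$. With $C$
independent of $\epsilon$ and $S$, we get
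\begin{equation}\label{upper}
\|x\|_r\le C|S|^\alpha\|x\|_2,\qquad
\|bx\|_r\le C\epsilon|S|^\alpha\|x\|_2 .
\end{equation}

The space $EL$ has dimension $k$. Lemma \ref{flat} gives $x\in L$ such that
$y=Ex$ satisfies $\|y\|_\infty=1$ and $\|y\|_2^2\ge k$. For $z$ with entries
in $\ell^r\subset\ell^2$, the vector $az$ is orthogonal to $y$. So
$$\|y\|_2^2=\langle x-az,y\rangle\le\|x-az\|_r\,\|y\|_{r'}
\le\|x-az\|_r\,\|y\|_2^{2/r'} .$$
Since $2-2/r'=1+2\alpha$, this gives
$$\|x-az\|_r\ge\|y\|_2^{1+2\alpha}\ge c\,(t/2)^\alpha|S|^\alpha\|x\|_2 .$$
Divide $x$ by $|S|^\alpha\|x\|_2$, use \eqref{upper}, and let $\epsilon\to0$.
\end{proof}

\subsection{The index formula}

\begin{theo}\label{index}
Let $\Gamma$ be amenable. Put $V=\ell^p$ if $2\le p\le\infty$, and
$V=\hat\ell^p$ if $1\le p<2$. Then $\delta$ is a dimension on $\mathcal E(V)$.
For every periodic sheaf $\F$ and every $q$,
$$\delta\bigl(H^q(X,\F_V)\bigr)=h^q_{(2)}(\F).$$
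In the case of a covering,
$\sum_q(-1)^q\delta\bigl(H^q(X,\F_V)\bigr)=\chi(X,\F)$.
\end{theo}

\begin{proof}
By \eqref{atiyah}, \eqref{betti} and \eqref{zero}, it suffices to show that
$\Phi_{a,b}(V)=0$ implies $\ker_2b\subset\overline{\im_2a}$.

For $p<2$ this is Proposition \ref{folner}, because the sequence found there
defines a nonzero element of $\Phi_{a,b}(\hat\ell^p)$.

Let $p\ge2$ and $r=p'$, and suppose $\ker b\subset\im a$ on $\ell^p$. The map
$a:\ker(ba)\to\ker b$ is a surjection of Banach spaces. So each
$\xi\in\ker(b|\ell^p)$ equals $a\eta$ with $\|\eta\|_p\le C\|\xi\|_p$. By the
Hahn--Banach theorem, for $x\in(\ell^r)^m$,
$$\dist\bigl(x,\im(b^*|\ell^r)\bigr)
=\sup\{|\langle\xi,x\rangle| : b\xi=0,\ \|\xi\|_p\le1\}
\le C\|a^*x\|_r .$$
Proposition \ref{folner}, applied to the pair $(b^*,a^*)$, gives
$\ker_2a^*\subset\overline{\im_2b^*}$. Now take orthogonal complements.
\end{proof}

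Together with Lemma \ref{hat}, this gives the following consequence.

\begin{coro}\label{sign}
Let $\Gamma$ be amenable and $h^q_{(2)}(\F)>0$. If $p\ge2$, then
$H^q_{(p)}\ne0$. If $p<2$, then either $H^q_{(p)}\ne0$ or $H^{q+1}_{(p)}$ is
not Hausdorff. In particular, if for some $p$ the $L^p$ cohomology of a
periodic sheaf is Hausdorff and concentrated in degree $q$, then
$(-1)^q\chi_{(2)}\ge0$ for that sheaf.
\end{coro}

\begin{rem}\label{needhat}
For $p<2$ one cannot replace $\hat\ell^p$ by $\ell^p$ in the first assertion
of Theorem \ref{index}. The following example is modelled on Katznelson's sets
of uniqueness \cite{Ka}.

For $j\ge1$ put $k_j=2^{j+1}$. Choose primes $q_j\equiv1\bmod k_j$ with
$k_jq_j^{1/p'-1/2}\to0$. Let $\Gamma=\bigoplus G_j$, where
$G_j=\mathbb F_{q_j}\rtimes\mathbb F_{q_j}^\times$. This group is locally
finite. Let $e_j\in\C[\mathbb F_{q_j}]$ be the projection onto the additive
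characters indexed by the nonzero $k_j$-th powers. The bound on Gauss sums
gives $\|k_je_j-1\|_{p'}\to0$.

The projection $e_j$ has $k_j$ mutually orthogonal conjugates. So it has
relative rank $\le1/k_j$ in every representation of $G_j$. Since
$\sum2/k_j=1$, we can choose inductively partial isometries $v_j,v'_j$ in
$\C[G_1\times\dots\times G_j]$ with initial projection $e_j$, all the final
projections being mutually orthogonal. For small $\epsilon_j>0$, the map
$$(\xi,\xi')\mapsto\sum\epsilon_j(v_j\xi+v'_j\xi')$$
is a matrix over $A$. On its kernel $e_j\xi=e_j\xi'=0$ for all $j$. Then
$\|\xi\|_\infty\le\|k_je_j-1\|_{p'}\|\xi\|_p\to0$, and likewise for $\xi'$. So
$(\ell^p)^2$ embeds in $\ell^p$, and $\mathcal E(\ell^p)$ has no dimension.
\end{rem}

\section{Non-amenable coverings}

Until Theorem \ref{converse}, $X=\Pi\backslash\D$ is a compact Riemann surface
of genus $g\ge2$, with its metric of curvature $-1$. We fix a Galois covering
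$\tX=N\backslash\D$ with group $\Gamma=\Pi/N$. Write the bottom of the
spectrum of $\tX$ as $\beta(1-\beta)$, with $0\le\beta\le1/2$. By Brooks's
theorem \cite{Br}, $\beta>0$ if $\Gamma$ is not amenable. Fix $1\le p<2$ and
put $\theta=2/p-1$.

\subsection{A vanishing theorem on the disc}

Let $M_R$ be the operator of averaging over hyperbolic circles of radius $R$.
It acts on functions on $\D$ and on $\tX$, and it is symmetric. There is a
positive eigenfunction of the Laplacian on $\tX$ with eigenvalue
$\beta(1-\beta)$ \cite{Su}. On it, $M_R$ acts by the value at $R$ of the
corresponding spherical function. Schur's test then gives the second of the
following bounds, and the first is its special case $\tX=\D$:
\begin{equation}\label{sphere}
\|M_R\|_{L^2(\D)}\le C(1+R)e^{-R/2},\qquad
\|M_R\|_{L^2(\tX)}\le C(1+R)e^{-\beta R}.
\end{equation}

Let $\mu\ge0$ be rational and $\sigma=\mu/(2g-2)$. Choose a connected \'etale
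cover of $X$ of degree $k$, with $k\mu\in\mathbb Z$. On it, take a line bundle
of degree $k\mu$ with a metric of constant curvature. Its direct image $F$ on
$X$ has slope $\mu$. In a disc coordinate $\zeta$ centred at any point of
$\D$, holomorphic sections of $F$ are vector valued holomorphic functions $f$,
with norm $\|f(\zeta)\|(1-|\zeta|^2)^\sigma$. Since $\log\|f\|$ is
subharmonic, a section $h$ holomorphic near the closed ball $\bar B(z,R)$
satisfies
\begin{equation}\label{jensen}
\log|h(z)|\le\sigma R+M_R(\log|h|)(z).
\end{equation}
This remains true for sections of $F\otimes\mathcal K$, with $\mathcal K$ a
Hilbert space.

For $\xi:\Pi\to\mathcal K$ and $x\in\Gamma$, put
$\bar\xi(x)=(\sum_{\gamma\in x}|\xi(\gamma)|^2)^{1/2}$. Let $V$ be the Banach
space of those $\xi$ with $\|\xi\|:=\|\bar\xi\|_{\ell^p\Gamma}<\infty$. Left
translation makes it an $\ell^1\Pi$-module. We apply Section 3 to the covering
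$\D\to X$.

\begin{prop}\label{disc}
If $\sigma<1/2+\beta\theta$, then $H^0(X,F_{\hat V})=0$.
\end{prop}

\begin{proof}
Suppose that $S$ is a nonzero section.

\emph{Step 1: almost holomorphic sections.} On small coordinate discs covering
$X$, lift the Taylor coefficients of $S$ from $\hat V$ to bounded sequences in
$V$. This gives bounded sequences of local holomorphic sections of $F_V$. Their
differences on overlaps tend to $0$, uniformly on compact sets. Glue them with
a partition of unity, and evaluate at $1\in\Pi$. We obtain smooth sections
$s_n$ of $F\otimes\mathcal K$ on $\D$.

Fix a compact fundamental polygon $\Omega$ for $\Pi$, and put
$$a_n(\gamma)=\sup_{\gamma\Omega}|s_n|,\qquad
b_n(\gamma)=\sup_{\gamma\Omega}|\db s_n|,\qquad
u_n(z)=\Bigl(\sum_{\nu\in N}|s_n(\nu z)|^2\Bigr)^{1/2}.$$
The norm of $V$ is a lattice norm, so Cauchy's estimates control these
suprema. After passing to a subsequence, and using $S\neq0$, we have
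$$\|\bar a_n\|_p\le C,\qquad\|\bar b_n\|_p\to0,\qquad\int_{\tX}u_n^p\ge c>0 .$$
We now drop the index $n$. Constants $c,C$ are independent of $n$ and $R$.
Constants $C_R$ are independent of $n$.

\emph{Step 2: the weight.} Fix a word length on $\Gamma$, and $L>1$ with
$\sum_xL^{-|x|}<\infty$. Put
$$w(x)=\sum_{y\in\Gamma}L^{-|x^{-1}y|}\bigl(\bar a(y)^p+\bar b(y)^p\bigr).$$
View $w$ as a positive function on $\tX$, or on $\D$, constant on the tiles
$x\Omega$. Then $w\ge u^p$, $w\ge\bar b^p$ and $\int_{\tX}w\le C$. Also,
$w$ varies by a factor at most $C_R$ on any ball of radius $R+1$.

Put $\phi=-\frac\theta2\log w$ and $m=u^2w^{-\theta}$. Then $m\le w$. Since
$u^p=m^{p/2}w^{1-p/2}$, H\"older's inequality gives
\begin{equation}\label{mass}
c\le\int_{\tX}m=\|e^\phi s\|^2_{L^2(\D)}\le C .
\end{equation}

\emph{Step 3: an upper bound.} Let $E(z)$ be the supremum of $|\db s|$ on
$B(z,R+1)$. The Cauchy transform gives a decomposition $s=h+v$ on this ball,
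with $h$ holomorphic and $|v|\le C_RE(z)$. By \eqref{jensen} and the convexity
of the exponential,
$$e^{M_R\phi(z)}|h(z)|\le e^{\sigma R}M_R(e^\phi|h|)(z).$$
Replacing $h$ by $s$, we get
$$e^{M_R\phi}|s|\le e^{\sigma R}M_R(e^\phi|s|)+C_R\,e^\phi E .$$
Moreover
$\|e^\phi E\|^2_{L^2(\D)}\le C_R\sum_xw(x)^{-\theta}\bar b(x)^2
\le C_R\|\bar b\|_p^p$. By \eqref{sphere} and \eqref{mass},
\begin{equation}\label{up}
\|e^{M_R\phi}s\|_{L^2(\D)}\le C(1+R)e^{(\sigma-1/2)R}+C_R\|\bar b\|_p^{p/2}.
\end{equation}

\emph{Step 4: a lower bound.} Put $G=\log w-M_R\log w$. The square of the left
side of \eqref{up} is $\int_{\tX}me^{\theta G}$. Using $m\le w$, convexity and
\eqref{sphere},
$$\int_{\tX}me^{-G/2}\le\int_{\tX}\sqrt w\,\exp(M_R\log\sqrt w)
\le\langle\sqrt w,M_R\sqrt w\rangle\le C(1+R)e^{-\beta R}.$$
Apply Jensen's inequality to the convex function $t\mapsto t^{-2\theta}$ and
the probability measure proportional to $m$. With \eqref{mass}, it gives
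$$\|e^{M_R\phi}s\|_{L^2(\D)}\ge c\,(1+R)^{-\theta}e^{\beta\theta R}.$$
Compare this with \eqref{up}. Letting $n\to\infty$ and then $R\to\infty$, we
find $\beta\theta\le\sigma-1/2$, contrary to the hypothesis.
\end{proof}

\subsection{Passage to bundles of finite rank}

We use three known results.
\begin{enumerate}
\item[(i)] There are finite dimensional unitary representations
$(\rho_n,E_n)$ of $\Pi$ such that $\|\rho_n(a)\|\to\|\lambda(a)\|$ for all
$a\in\C\Pi$. Here $\lambda$ is the regular representation \cite{LM}.
\item[(ii)] Let $\rho$ be a unitary representation with
$\|\rho(a)\|\le\|\lambda(a)\|$ for all $a\in\C\Pi$. Given finitely many
vectors, their mutual matrix coefficients can be approximated, on any finite
subset of $\Pi$, by those of vectors in $\ell^2(\Pi\times\mathbb N)$
\cite[App.~F]{BHV}.
\item[(iii)] An exact group has property A \cite[Ch.~5]{BO}. Taking $p$-th
roots in the definition, this says the following. For $T\subset\Gamma$ finite
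and $\epsilon>0$, there are a finite set $B\subset\Gamma$ and functions
$\psi_y:\Gamma\to[0,1]$, supported in $By$, such that for all $x\in\Gamma$ and
$t\in T$,
$$\sum_y\psi_y(x)^p=1,\qquad
\sum_y|\psi_y(x)-\psi_y(t^{-1}x)|^p\le\epsilon^p .$$
\end{enumerate}

\begin{theo}\label{curve}
Let $\Gamma$ be exact and $1\le p<2$. Let $\mu$ be a rational number with
$$0\le\mu<(g-1)\bigl(1+2\beta(2/p-1)\bigr).$$
Then there is a holomorphic vector bundle $\F$ of slope $\mu$ on $X$ such that
$$\hat H^0_{(p)}(\tX,\F)=0\qquad\text{and}\qquad
H^1_{(p')}(\tX,K_X\otimes\F^*)=0 .$$
\end{theo}

\begin{proof}
Let $F$ be the bundle of slope $\mu$ constructed above. The hypothesis on
$\mu$ says that $\sigma<1/2+\beta\theta$. By Theorem \ref{finite}, there is a
matrix $d$ over $\ell^1\Pi$ with $\ker(d|W)=H^0(X,F_W)$ for every Banach
$\ell^1\Pi$-module $W$. Consider
$$V_n=\ell^p(\Gamma;E_n),\qquad
V_\infty=\ell^p\bigl(\Gamma;\ell^2(\Pi\times\mathbb N)\bigr),$$
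with the diagonal actions of $\Pi$. We use $\ell^p$ norms on direct sums.

\emph{Step 1: $d$ is bounded below on $V_\infty$.} Choose representatives
$t_y\in\Pi$ of the elements $y\in\Gamma$. The formula
$\xi(\gamma)(y,k)=\eta(\gamma N)(\gamma t_y,k)$ defines an equivariant
isometry $\eta\mapsto\xi$ of $V_\infty$ onto the module $V$ of Proposition
\ref{disc}, with $\mathcal K=\ell^2(\Gamma\times\mathbb N)$. So $d$ is
injective on $\hat V_\infty$. Hence $\|d\xi\|\ge5c\|\xi\|$ on $V_\infty$, for
some $c>0$. Choose a matrix $d'$ over $\C\Pi$ with $\|d-d'\|\le c$. Then
\begin{equation}\label{four}
\|d'\xi\|\ge4c\|\xi\|\qquad\text{on }V_\infty .
\end{equation}

\emph{Step 2: $d$ is bounded below on some $V_n$.} Suppose not. Then for each
$n$ there is a nonzero column $\xi$ over $V_n$ with $\|d'\xi\|\le2c\|\xi\|$.
Apply (iii), with $T$ the image in $\Gamma$ of the support of $d'$, and with
$\epsilon\|d'\|\le c$. We obtain
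$$\sum_y\|\psi_y\xi\|^p=\|\xi\|^p,\qquad
\Bigl(\sum_y\|d'(\psi_y\xi)\|^p\Bigr)^{1/p}
\le\|d'\xi\|+\epsilon\|d'\|\,\|\xi\|\le3c\|\xi\| .$$
So some nonzero $\psi_y\xi$ satisfies $\|d'(\psi_y\xi)\|\le3c\|\psi_y\xi\|$.
Right translations of $\Gamma$ commute with $d'$. We thus get, for each $n$, a
column $\xi_n$ of norm $1$ over $V_n$, supported in the fixed finite set $B$,
with $\|d'\xi_n\|\le3c$.

The values of the entries of $\xi_n$ on $B$ form a bounded family of vectors
in $E_n$, with a fixed finite index set. Pass to a subsequence along which all
their mutual matrix coefficients converge. By (i), the limits are matrix
coefficients of a representation to which (ii) applies. The numbers
$\|\xi_n\|$ and $\|d'\xi_n\|$ are fixed continuous functions of finitely many
of these coefficients. So (ii) produces a column $\xi$ over $V_\infty$ with
$\|d'\xi\|<4c\|\xi\|$. This contradicts \eqref{four}.

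For such an $n$, let $\F$ be the tensor product of $F$ with the flat bundle
defined by $\rho_n$. It has slope $\mu$, and
$\hat H^0_{(p)}(\tX,\F)=\ker(d|\hat V_n)=0$.

\emph{Step 3: duality.} The Cauchy transform is bounded on $L^r$ of a disc for
all $1\le r\le\infty$. So, for any vector bundle on $X$, the two-term $L^r$
Dolbeault complex, with maximal domain, is a fine resolution of its
$\ell^r$ sheaf. It therefore computes $L^r$ cohomology.

We claim that $\|s\|_p\le C\|\db s\|_p$ for all $s\in C_c^\infty(\tX,\F)$.
Otherwise there are $s_j$ with $\|s_j\|_p=1$ and $\|\db s_j\|_p\to0$. Over
each small disc in $X$, subtract from $s_j$ the Cauchy transform of $\db s_j$.
We obtain bounded sequences of local holomorphic sections of $\F_{\ell^p}$,
which differ from $s_j$ by $o(1)$ in $L^p$. They define a nonzero element of
$\hat H^0_{(p)}(\tX,\F)$, which is impossible.

Let $f$ be an $L^{p'}$ form of type $(0,1)$ with values in $K_X\otimes\F^*$.
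By the claim, the functional $\db s\mapsto\int s\wedge f$ is bounded for the
$L^p$ norm. The Hahn--Banach theorem gives an $L^{p'}$ section $t$ of
$K_X\otimes\F^*$ with $\db t=f$. Hence $H^1_{(p')}(\tX,K_X\otimes\F^*)=0$.
\end{proof}

\begin{rem}
Apart from its endpoint, the range of slopes is optimal in both extreme cases.
If $\Gamma$ is amenable, then $\beta=0$, and Corollary \ref{sign} rules out
$\mu>g-1$. If $\tX=\D$, then $\beta=1/2$ and the bound is $(2g-2)/p$. A bundle
of larger slope contains a stable subbundle with $\sigma>1/p$. This subbundle
has a metric of constant central curvature \cite{NS}, and the constant
functions $f$ give $L^p$ sections of it on $\D$.
\end{rem}

\subsection{Failure of the index formula}

\begin{theo}\label{converse}
Let $X$ be a projective manifold, and $\tX\to X$ a connected Galois covering
with exact group $\Gamma$. Let $p\in[1,\infty]$. The following are equivalent.
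\begin{enumerate}
\item Either $p=2$ or $\Gamma$ is amenable.
\item The category $\mathcal E(\ell^p)$ if $p\ge2$, or
$\mathcal E(\hat\ell^p)$ if $p<2$, has a dimension for which Atiyah's formula
holds for every coherent sheaf on $X$.
\item Every coherent sheaf $\F$ on $X$ whose $L^p$ cohomology is Hausdorff and
concentrated in one degree $q$ satisfies $(-1)^q\chi(X,\F)\ge0$.
\end{enumerate}
\end{theo}

\begin{proof}
Condition 1 implies condition 2 by Theorem \ref{index}, or by \eqref{zero}
when $p=2$. Condition 2 implies condition 3, using Lemma \ref{hat} when $p<2$.

Suppose that $\Gamma$ is not amenable and $p\ne2$. By the Lefschetz theorem,
there is a smooth connected curve $i:Y\hookrightarrow X$ such that
$\pi_1(Y)\to\Gamma$ is onto. It has genus $g\ge2$, and $\beta>0$ for the
induced covering. Apply Theorem \ref{curve} with the exponent $\min(p,p')$ and
a slope $\mu>g-1$. We obtain a bundle $\F$ on $Y$ with $\chi(Y,\F)>0$.

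The functor $i_*$ preserves Euler characteristics and $L^p$ cohomology. On
$Y$, this cohomology vanishes in degrees $\ge2$ by the Dolbeault resolution.
If $p<2$, Lemma \ref{hat} shows that the $L^p$ cohomology of $i_*\F$ is
Hausdorff and concentrated in degree $1$, while $\chi(X,i_*\F)>0$. If $p>2$,
the $L^p$ cohomology of $i_*(K_Y\otimes\F^*)$ is concentrated in degree $0$,
and so is Hausdorff, while its Euler characteristic is $-\chi(Y,\F)<0$. In
both cases condition 3 fails.
\end{proof}

\end{document}
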